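\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Local Vizing Theorem without Multi-Step Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen~\cite{Chr} proved that the edges of any graph can be properly coloured with positive integers so that each edge $uv$ has colour at most $\max\{d(u),d(v)\}+1$. His proof and its later extensions~\cite{CGP,Dha} preserve this bound during every recolouring, and must therefore cut Vizing chains short.

We give a self-contained proof of about one page in which no chain is cut. We minimise Christiansen's potential over all proper partial colourings, ignoring the bound, and show that a minimiser colours every edge and obeys the bound automatically. The same argument yields an $O(mn)$ time algorithm and the known extensions to multigraphs and to lists on the vertices.
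\end{abstract}

\section{Introduction \& Related work}

An edge-colouring of a graph is \emph{proper} if edges with a common endpoint have different colours. By Vizing's theorem~\cite{Viz}, $\Delta+1$ colours are enough for a simple graph of maximum degree $\Delta$. Bonamy, Delcourt, Lang and Postle~\cite{BDLP} conjectured that, for each edge separately, $\Delta$ can be replaced by the larger degree of its two endpoints. Christiansen~\cite{Chr} confirmed this.

\begin{theorem}[Local Vizing Theorem~\cite{Chr}]\label{thm:main}
Every finite simple graph has a proper edge-colouring $c$ with positive integers such that $c(uv)\le\max\{d(u),d(v)\}+1$ for each edge $uv$.
\end{theorem}

We call a colouring \emph{local} if all its coloured edges satisfy this bound. For bipartite graphs the $+1$ can be dropped, by a theorem of Borodin, Kostochka and Woodall~\cite{BKW}. In general, locality may cost a colour: Qi and Yu~\cite{QY} found a $5$-edge-colourable graph with no local $5$-edge-colouring.

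\paragraph{Earlier proofs}
Vizing's argument exchanges two colours along a path, and this may destroy locality. Christiansen therefore stops at the first edge whose new colour would be too large, leaves that edge uncoloured, and builds another chain from it. He examines where such a cut can occur, and deduces that every truncated chain lowers a potential. The resulting multi-step chain is thus finite.

Conley, Greb\'\i k and Pikhurko~\cite{CGP} extended the theorem to multigraphs through a local form of Vizing's Fan Equation. They move along the path one ``safe'' shift at a time and analyse the first unsafe one. Dhawan~\cite{Dha} extended it to edge lists that share enough colours at each vertex, again by shifting the longest admissible initial segment of the path. All three proofs keep every intermediate colouring within the prescribed lists, and treat truncated and complete paths separately. We know of no other proof.

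\subsection{Results}
Our contribution is a shorter proof of Theorem~\ref{thm:main}. It uses no earlier result, not even Vizing's theorem. It is also constructive.

\begin{corollary}\label{cor:alg}
A colouring as in Theorem~\ref{thm:main} can be found in $O(mn)$ time in a graph with $n$ vertices and $m\ge1$ edges.
\end{corollary}

Since $m\le n\Delta/2$, this recovers the $O(n^2\Delta)$ bound of~\cite{Chr}. With one small change, the proof also gives Dhawan's generalisation. Write $\mu(v)$ for the largest number of edges joining $v$ to a single other vertex.

\begin{theorem}[\cite{Dha}]\label{thm:multi}
Let each vertex $v$ of a finite loopless multigraph have a finite list $L(v)$ of at least $d(v)+\mu(v)$ colours. Then there is a proper edge-colouring in which each edge, with endpoints $u$ and $v$ say, has a colour from $L(u)\cup L(v)$.
\end{theorem}

The lists $L(v)=\{1,\dots,d(v)+\mu(v)\}$ give the main theorem of~\cite{CGP}. We do not address the separate results of~\cite{Chr} on small augmenting subgraphs and on distributed and dynamic algorithms.

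\subsection{High-level overview}
The potential counts, over all vertices $v$, the colours in $\{1,\dots,d(v)+1\}$ that are missing at $v$. Two observations make truncation unnecessary.

First, the potential depends only on the set of colours at each vertex. Exchanging two colours along a whole path affects it only at the two ends, however many edges become non-local on the way. A Vizing step run to completion gains at two vertices and loses at no more than one, so it lowers the potential.

Second, an edge whose colour is too large for both endpoints can be uncoloured without changing the potential. So if minimisers have no uncoloured edges, they have no non-local edges either.

The potential is Christiansen's, and so is the count of two gains against one loss, which he applies to truncated chains. Minimisers among \emph{local} colourings appear in~\cite{CGP}. The shifts below are those of Vizing's fan, and the contradiction from a path with three ends is classical (see~\cite{Die,SSTF}; it is also used in~\cite{CGP}). The new step is to minimise over \emph{all} proper partial colourings and obtain locality as a consequence.

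\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower} proves two lemmas. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Sections~\ref{sec:alg} and~\ref{sec:multi} prove Corollary~\ref{cor:alg} and Theorem~\ref{thm:multi}.

\section{Preliminaries \& Notation}\label{sec:prelim}

Let $G$ be a finite simple graph and put $L(v)=\{1,\dots,d(v)+1\}$. From now on, a \emph{colouring} is any proper assignment of positive integers to some of the edges. It need not be local.

A vertex \emph{sees} the colours of its incident edges. A colour is \emph{free} at $v$ if it belongs to $L(v)$ and $v$ does not see it. As $|L(v)|>d(v)$, every vertex has a free colour. The \emph{potential} of a colouring $c$ is
\[
\Phi(c)=\bigl|\{(v,\kappa):\kappa\text{ is free at }v\}\bigr|.
\]
It falls by one when a vertex starts to see a colour from its own list, and rises by at most one when a vertex stops seeing a colour.

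\subsection{Swaps and shifts}

The edges coloured $\alpha$ or $\beta$ form a subgraph of maximum degree at most two. An \emph{$(\alpha,\beta)$-path} is a path in this subgraph. If $w$ sees $\alpha$ but not $\beta$, then its component is a path from $w$ to some other vertex $z$. To \emph{swap} this path is to exchange $\alpha$ and $\beta$ on it. The colouring stays proper, each of $w$ and $z$ trades one of the two colours for the other, and all other vertices see the same colours as before.

Suppose that $uw$ is uncoloured and that $ux$ has a colour $\beta$ which is free at $w$. To \emph{shift} $\beta$ from $ux$ to $uw$ is to uncolour $ux$ and give $uw$ the colour $\beta$. The colouring stays proper. The vertex $w$ starts to see a colour from its list, $x$ stops seeing one colour, and nothing changes for any other vertex. Hence \emph{a shift never raises the potential}.

\section{Lowering the potential}\label{sec:lower}

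We first show when a single swap is enough.

\begin{lemma}\label{lem:swap}
Let $c$ be a colouring in which $uw$ is uncoloured, $\alpha$ is free at $u$, and $\beta$ is free at $w$ (possibly $\alpha=\beta$). If no $(\alpha,\beta)$-path joins $u$ to $w$, then some colouring has potential less than $\Phi(c)$.
\end{lemma}

\begin{proof}
If $w$ does not see $\alpha$, colour $uw$ with $\alpha$. This lowers the potential, since $\alpha\in L(u)$.

Otherwise, swap the maximal $(\alpha,\beta)$-path from $w$, and let $z$ be its other end. The path avoids $u$, so now neither $u$ nor $w$ sees $\alpha$. Colour $uw$ with $\alpha$. Compared with $c$, the vertex $u$ has gained $\alpha\in L(u)$ and the vertex $w$ has gained $\beta\in L(w)$. The only loss is that of one colour at $z$. So the new potential is at most $\Phi(c)-2+1$.
\end{proof}

Next we show that shifts always lead to this situation.

\begin{lemma}\label{lem:main}
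If a colouring $c$ leaves an edge uncoloured, then some colouring has potential less than $\Phi(c)$.
\end{lemma}

\begin{proof}
Call the uncoloured edge the \emph{hole}, and let $u$ be one of its endpoints. For each vertex $v$ fix a colour $f(v)$ that is free at $v$ under $c$, and put $\alpha=f(u)$. We will move the hole around $u$ by shifts. These change neither the colours seen by $u$ nor the colouring of $G-u$. Hence, whenever the hole is $uw$, the colour $\alpha$ is free at $u$ and $f(w)$ is free at $w$.

Repeat the following step. Let $uw$ be the hole and let $\beta=f(w)$. If no $(\alpha,\beta)$-path joins $u$ to $w$, we are done by Lemma~\ref{lem:swap}, because the shifts so far have not raised the potential. Otherwise, since $u$ does not see $\alpha$, the path begins with an edge $ux$ of colour $\beta$. Shift $\beta$ from $ux$ to $uw$, and make $ux$ the hole.

To see that this process stops, it suffices to show that no colour is shifted twice. Suppose that the first shift of some colour $\beta$ is from $ux$ to $uy$, and its second is from $uy$ to $uz$. Then $c(ux)=\beta$ and $f(y)=f(z)=\beta$. Under $c$, therefore, $x$ sees $\beta$ while $y$ and $z$ do not. As $y\ne z$, the three vertices are distinct. Let $H$ be the subgraph of $G-u$ formed by the colours $\alpha$ and $\beta$; it is the same throughout the process. The paths found just before the two shifts, with $u$ deleted, join $x$ to $y$ and $y$ to $z$ in $H$. None of $x,y,z$ meets an edge of colour $\beta$ in $H$, so each has degree at most one there. But they lie in one component of $H$, which is a path or a cycle and cannot contain three such vertices.
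\end{proof}

\section{Application 1: The Local Vizing Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The potential is a non-negative integer, so some colouring $c$ minimises it. By Lemma~\ref{lem:main}, every minimiser colours all edges. If some edge $uv$ had $c(uv)\notin L(u)\cup L(v)$, then uncolouring it would leave the potential unchanged and produce a minimiser with an uncoloured edge. Hence $c(uv)\in L(u)\cup L(v)$ for every edge, that is, $c(uv)\le\max\{d(u),d(v)\}+1$.
\end{proof}

\section{Application 2: An $O(mn)$ time algorithm}\label{sec:alg}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Call an edge $uv$ \emph{bad} if it is uncoloured or its colour lies outside $L(u)\cup L(v)$. Start with no edge coloured. In each round, pick a bad edge, uncolour it if necessary, and lower the potential as in Lemma~\ref{lem:main}. Stop when no edge is bad. The potential starts at $2m+n$ and is never below $n$, so there are at most $2m$ rounds (a similar count appears in~\cite{CGP}). It remains to carry out a round in $O(n)$ time.

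Only the colours $1,\dots,\Delta+1$ are ever used. We keep a table giving the edge of each colour at each vertex, together with doubly linked lists of the bad edges and of the free colours at each vertex. These take $O(n\Delta)=O(mn)$ time to set up, and constant time to update when an edge is coloured or uncoloured. In particular, we can choose all the colours $f(v)$, or trace or swap one path, in $O(n)$ time.

To avoid tracing a path at every step, we shift without testing for one. Continue until the hole $uz$ asks for a colour $\beta=f(z)$ that either is not seen by $u$ or has already been shifted in this round. This takes at most $d(u)$ shifts. In the first case $u$ sees neither $\alpha$ nor $\beta$, so Lemma~\ref{lem:swap} applies. In the second, say that $\beta$ was shifted from $ux$ to $uy$. By the last paragraph of the proof of Lemma~\ref{lem:main}, there cannot be both an $(\alpha,\beta)$-path from $u$ to $z$ now and one from $u$ to $y$ just before that shift. Test for the former. If it exists, undo the shifts until the hole is $uy$ again. Then apply Lemma~\ref{lem:swap}. In total the round makes $O(d(u))$ shifts and follows at most two paths.
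\end{proof}

\section{Application 3: Multigraphs and vertex lists}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Define free colours and $\Phi$ using the given lists. Each vertex $v$ now has at least $\mu(v)$ free colours. Swaps, shifts, Lemma~\ref{lem:swap} and the argument of Section~\ref{sec:main} are unaffected. (In a shift we still have $x\ne w$, because $x$ sees $\beta$ and $w$ does not.)

In the proof of Lemma~\ref{lem:main}, let $\alpha$ be free at $u$ as before, but define $f$ on the edges at $u$. For an edge $e$ joining $u$ to $w$, let $f(e)$ be free at $w$ under $c$, with parallel edges receiving distinct values. This is possible since at most $\mu(w)$ edges join $u$ to $w$. When $e$ is the hole, use $\beta=f(e)$. This colour is still free at $w$: every coloured edge $e'$ at $w$ either has its colour under $c$, or is parallel to $e$ and has colour $f(e')\ne f(e)$. The rest of the proof is unchanged, with $y\neq z$ holding by the remark on shifts above.
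\end{proof}

\begin{thebibliography}{SSTF12}

\bibitem[BDLP24]{BDLP}
M.~Bonamy, M.~Delcourt, R.~Lang and L.~Postle.
Edge-colouring graphs with local list sizes.
\emph{J. Combin. Theory Ser. B} 165, 2024. arXiv:2007.14944.

\bibitem[BKW97]{BKW}
O.~V. Borodin, A.~V. Kostochka and D.~R. Woodall.
List edge and list total colourings of multigraphs.
\emph{J. Combin. Theory Ser. B} 71:184--204, 1997.

\bibitem[CGP24]{CGP}
C.~T. Conley, J.~Greb\'\i k and O.~Pikhurko.
Local version of Vizing's theorem for multigraphs.
\emph{J. Graph Theory}, 2024, doi:10.1002/jgt.23155. arXiv:2306.04173.

\bibitem[Chr23]{Chr}
A.~B.~G. Christiansen.
The power of multi-step Vizing chains.
In \emph{Proc. 55th ACM Symposium on Theory of Computing}, 2023. arXiv:2210.07363.

\bibitem[Dha23]{Dha}
A.~Dhawan.
Multigraph edge-coloring with local list sizes.
arXiv:2307.12094, 2023.

\bibitem[Die17]{Die}
R.~Diestel.
\emph{Graph Theory}, fifth edition. Springer, 2017.

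\bibitem[QY26]{QY}
X.~Qi and M.~Yu.
When do local bounds permit optimal edge-colorings?
arXiv:2611.29111, 2026.

\bibitem[SSTF12]{SSTF}
M.~Stiebitz, D.~Scheide, B.~Toft and L.~M. Favrholdt.
\emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}. Wiley, 2012.

\bibitem[Viz64]{Viz}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph (in Russian).
\emph{Diskret. Analiz} 3:25--30, 1964.

\end{thebibliography}

\end{document}
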